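\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\cal R}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}

\title{\bf The Information Geometry\\ of the Spherical Model in a Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The scalar curvature $\R$ of the information metric of the spherical model was studied by Janke, Johnston and Kenna in zero field, close to the transition. They found $\R\sim\epsilon^{-2}$, with $\epsilon=\beta_c-\beta$. Here we obtain $\R$ in closed form for all temperatures and fields, and determine its sign. For every integer dimension $d\ge3$ we prove that $\R$ is positive on the whole zero-field line above the critical temperature, and that it changes sign exactly across one analytic arc and its mirror image.

In three dimensions the $\epsilon^{-2}$ law is the $m=0$ section of the scaling form $\R\simeq 4(\tau-m^2)/[(\tau+m^2)(\tau+5m^2)^2]$, where $\tau=\epsilon/\beta_c$ and $m$ is the magnetization. We give the corresponding behaviour for all $d>2$. There is no multiplicative logarithm in zero field at $d=4$, and $\R$ diverges to $-\infty$ along the entire coexistence line if and only if $d\le6$.
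\end{abstract}

\section{Information Geometry and Spin Models in Field}

A spin model at inverse temperature $\beta$ and field $h$ is a two-parameter family of probability distributions, and therefore carries the Fisher--Rao metric \cite{Fish}. In terms of the reduced free energy per site $f$, this is $G_{ij}=\partial_i\partial_jf$. Its scalar curvature, equal to twice the Gaussian curvature, is
\begin{equation}
\R=-\frac{1}{2G^2}
\begin{vmatrix}
f_{\beta\beta}&f_{\beta h}&f_{hh}\\
f_{\beta\beta\beta}&f_{\beta\beta h}&f_{\beta hh}\\
f_{\beta\beta h}&f_{\beta hh}&f_{hhh}
\end{vmatrix},\qquad G=\det(G_{ij}).
\label{det}
\end{equation}
Two expectations have guided the use of $\R$ in statistical mechanics \cite{Rupe,Jany}. One is that near criticality its size is the correlation volume $\xi^d$. The other is that its sign reflects the nature of the interaction \cite{Sign}. Ferromagnets should then have $\R>0$ in the convention of equ.~(\ref{det}), which is opposite to Ruppeiner's.

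Janke, Johnston and Kenna \cite{JJK} tested the first expectation on the spherical model, at $h=0$ and for $\epsilon=\beta_c-\beta\to0^+$. In three dimensions, where $\alpha=-1$, they obtained $\R\sim\epsilon^{-2}$ instead of $\epsilon^{\alpha-2}$. As for the Ising model on planar random graphs \cite{JJM}, the cause is the finite specific heat. They found the same power in the mean-field regime and left open the effect of the logarithms at $d=4$.

Later accounts \cite{Rev} keep to zero field, and Ruppeiner \cite{Rupe18} has remarked on the absence of a scaling function in field from this work. The nearest calculation in field that we know of is Dolan's for the large-$N$ $O(N)$ field theory \cite{Dolan}. It concerns a different, three-dimensional space of couplings, whose curvature is finite at the Wilson--Fisher point. Lines on which $\R$ changes sign have been reported for finite Ising systems \cite{BR} and for the van der Waals gas \cite{BH}.

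In what follows we treat the whole $(\beta,h)$ plane of the spherical model. Section 3 gives an exact formula for $\R$, equ.~(\ref{main}). Its sign depends on two inequalities for the lattice Green function, which are proved in Section 4 for every integer $d\ge3$. Section 5 gives the singular behaviour for all $d>2$, uniformly in the direction of approach to the critical point or the coexistence line.

\section{The Spherical Model}

The model of Berlin and Kac \cite{BK} has real spins $\sigma_i$ on the $V$ sites of a hypercubic lattice, with weight $\exp(\beta\sum_{\langle ij\rangle}\sigma_i\sigma_j+h\sum_i\sigma_i)$ and constraint $\sum_i\sigma_i^2=V$. Put $\lambda=\sum_{k=1}^d\cos\omega_k$ and let $\langle\cdots\rangle$ be the uniform average over $\omega\in[0,2\pi]^d$. As $V\to\infty$,
\begin{equation}
f=\frac12\log\frac{\pi}{\beta}+\beta z-\frac12\langle\log(z-\lambda)\rangle+\frac{h^2}{4\beta r},\qquad r=z-d ,
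\label{free}
\end{equation}
evaluated at the stationary point in $z$. As in \cite{JJK}, $\R$ means the curvature of this limiting $f$. We shall need the integrals
\begin{equation}
J_k=\langle(z-\lambda)^{-k}\rangle=\frac{1}{(k-1)!}\int_0^\infty t^{k-1}e^{-zt}I_0(t)^d\,dt ,
\qquad \frac{dJ_k}{dz}=-kJ_{k+1},
\label{Jk}
\end{equation}
where $I_\nu$ is a modified Bessel function. The Bessel form supplies the usual continuation to real $d$ \cite{Joyce}. We take $d>2$, so that $\beta_c=\frac12J_1|_{r=0}$ is finite.

The stationarity condition is $J_1+h^2/(2\beta r^2)=2\beta$. Its left side decreases with $r$, so there is a unique root $r>0$ except on the half-line $h=0$, $\beta\ge\beta_c$. We work in the complement of this half-line. The magnetization is $m=f_h=h/(2\beta r)$, and we set
\begin{equation}
q=1-m^2,\qquad b=\beta q,\qquad s=\frac{m^2}{q}=\frac{\beta}{b}-1 .
\label{vars}
\end{equation}
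The condition becomes $J_1=2b$. Thus $z$ takes the value it would have in zero field at inverse temperature $b$, a familiar property of the model \cite{Joyce}. If $f_0(b)$ is the zero-field free energy, equ.~(\ref{free}) gives
\begin{equation}
\tilde f(\beta,m)\equiv f-hm=f_0(b)+\tfrac12\log q+d\beta m^2 .
\label{leg}
\end{equation}

Everything can now be expressed through zero-field quantities. With a dot for $b\,d/db$, define
\begin{equation}
M=2br,\quad N=-\dot M,\quad C=2b^2f_0'',\quad a=1-C,\quad Y=\frac{bf_0'''}{f_0''}.
\end{equation}
Here $M$ is the inverse susceptibility and $C$ is twice the specific heat. From $f_0'=z-1/(2b)$ and $dz/db=-2/J_2$ we get
\begin{equation}
a=\frac{J_1^2}{J_2}=M+N,\qquad
\dot C=C(2+Y)=2a\Theta,\qquad \Theta\equiv\frac{J_1J_3}{J_2^2}-1 ,
\label{ident}
\end{equation}
and
\begin{equation}
f_0'''=8\left(\frac{J_3}{J_2^3}-\frac1{J_1^3}\right).
\label{third}
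\end{equation}

Since $\log I_0$ is strictly convex and vanishes at the origin, $I_0(t+t')>I_0(t)I_0(t')$ for $t,t'>0$. Hence $J_2>J_1^2$ and $0<C<1$. Also $e^{-t}I_0(t)$ decreases from $1$, so $M=\int_0^\infty e^{-x}[e^{-x/r}I_0(x/r)]^d\,dx$ lies in $(0,1)$ and increases with $r$. Hence $N>0$. Finally, the relations
\begin{equation}
\beta=b/q,\qquad h=mM(b)/q
\label{eos}
\end{equation}
make $(b,m)\in(0,\beta_c)\times(-1,1)$ global analytic coordinates on our domain.

\section{The Scalar Curvature}

It is well known that the metric is diagonal in mixed variables \cite{Rupe}. Indeed $f_\beta=\tilde f_\beta$ and $h=-\tilde f_m$, so the line element $d\beta\,df_\beta+dh\,dm$ equals $\tilde f_{\beta\beta}\,d\beta^2+h_m\,dm^2$. Put $\ell=\log\beta$ and $m=\tanh\theta$. By equs.~(\ref{leg}) and (\ref{eos}) the line element is
\begin{equation}
E\,d\ell^2+H\,d\theta^2,\qquad E=\tfrac12C,\qquad H=qM+2m^2a .
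\label{metric}
\end{equation}
The standard curvature formula for a diagonal metric reads
\begin{equation}
\R=-\frac{H_{\ell\ell}+E_{\theta\theta}}{EH}
+\frac{H(E_\ell H_\ell+E_\theta^2)+E(H_\ell^2+E_\theta H_\theta)}{2E^2H^2}.
\label{diag}
\end{equation}

On functions of $(b,m)$ we have $\partial_\ell=b\partial_b$ and $\partial_\theta=q\partial_m-2mb\partial_b$. Therefore $E_\ell=\dot C/2$ and
\[
E_\theta=-m\dot C,\qquad H_\ell=-qN-2m^2\dot C,\qquad H_\theta=-2mH_\ell+2mq(2a-M).
\]
Using $N+C=1-M$, the three combinations in equ.~(\ref{diag}) reduce to
\begin{align*}
H_{\ell\ell}+E_{\theta\theta}&=-q(\dot N+\dot C)=-qN,\\
E_\ell H_\ell+E_\theta^2&=-\tfrac12qN\dot C,\\
H_\ell^2+E_\theta H_\theta&=q^2N^2-2m^2qa\dot C .
\end{align*}
It follows that
\[
\R=\frac{q}{C^2H^2}\left[(2C-\dot C)NH+qCN^2-2m^2aC\dot C\right].
\]
We now substitute $\dot C=C(2+Y)$ and $H=q(M+2as)$. The factors of $q$ cancel, and we arrive at
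\begin{equation}
\boxed{\ \R=\frac{\cA(b)-\cB(b)\,s}{[\cD(b)+s]^2}\ }
\label{main}
\end{equation}
with
\begin{equation}
\cA=\frac{N(N-YM)}{4a^2C},\qquad
\cB=\frac{2C+(1-M)Y}{2aC},\qquad
\cD=\frac{M}{2a}.
\label{ABD}
\end{equation}
This is exact at every point of the domain.

At $h=0$ the susceptibility is $\chi=1/M$, and equ.~(\ref{main}) becomes
\[
\R=\frac{1}{2f_{\beta\beta}}\,\frac{\chi_\beta}{\chi}\left(\frac{\chi_\beta}{\chi}-\frac{f_{\beta\beta\beta}}{f_{\beta\beta}}\right),
\]
in agreement with a direct expansion of equ.~(\ref{det}). Another simple limit is $b\to0$. Expanding $J_1$ at large $z$ gives $f_0'=d\,b+O(b^3)$, so $N\simeq2d\,b$, $C\simeq2d\,b^2$ and $Y=O(b^2)$. Consequently
\begin{equation}
\cA\to d/2,\qquad \cB\to1,\qquad \cD\to1/2\qquad(b\to0).
\label{hot}
\end{equation}
Here and below, $\simeq$ means that the ratio of the two sides tends to one.

\section{The Sign of the Curvature}

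By equ.~(\ref{ABD}), $\cA$ and $\cB$ are both positive provided that
\begin{equation}
0<Y<\frac NM,\qquad\text{that is,}\qquad
0<\frac{f_0'''}{f_0''}<\frac{\chi'}{\chi}.
\label{ineq}
\end{equation}
We prove these inequalities for all $0<b<\beta_c$ and all integers $d\ge3$.

\subsection*{The lower bound}

By equ.~(\ref{third}) we must show that $J_3>(J_2/J_1)^3$. Equality would hold if $\lambda$ had a semicircular distribution; this is the linearity of its $R$-transform in free probability \cite{VDN}. We compare with that case by the classical device of counting sign changes \cite{KS}. The argument applies to any real $d\ge3$.

Fix $z>d$ and put
\[
F(t)=e^{\lambda_0t}\,\frac{2I_1(ct)}{ct},\qquad
c=\frac{2\sqrt C}{J_1},\qquad \lambda_0=z-\frac{1+C}{J_1}.
\]
Note that $z-\lambda_0>c$. Define $\hat J_k$ by equ.~(\ref{Jk}) with $F$ in place of $I_0^d$. Then
\[
\hat J_1=\frac{2}{z-\lambda_0+\sqrt{(z-\lambda_0)^2-c^2}},\qquad
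z-\lambda_0=\frac1{\hat J_1}+\frac{c^2\hat J_1}{4}.
\]
Differentiating the second relation twice, at fixed $c$ and $\lambda_0$, gives $1/\hat J_2=1/\hat J_1^2-c^2/4$ and $\hat J_3=(\hat J_2/\hat J_1)^3$. With our choice of parameters,
\begin{equation}
\hat J_1=J_1,\qquad \hat J_2=J_2,\qquad \hat J_3=(J_2/J_1)^3 .
\label{match}
\end{equation}

To locate the zeros of $\Delta(t)=\log[I_0(t)^d/F(t)]$ we need some properties of Bessel functions. For $\nu=0,1$ and $t>0$ let
\[
x_\nu=t\,\frac{d}{dt}\log(t^{-\nu}I_\nu),\qquad
y_\nu=t^2\frac{d^2}{dt^2}\log(t^{-\nu}I_\nu).
\]
Both are positive, since $t^{-\nu}I_\nu$ is proportional to the moment generating function of a symmetric distribution, and both vanish as $t\to0$. Bessel's equation reads $y_\nu=t^2-(2\nu+1)x_\nu-x_\nu^2$. With $\delta=t\,d/dt$ it yields
\begin{equation}
\delta x_\nu=x_\nu+y_\nu,\qquad
\delta y_\nu=(1-2\nu)y_\nu+x_\nu(2\nu+1-2y_\nu).
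\label{flow}
\end{equation}
Hence $\delta[t^{2\nu}(x_\nu-y_\nu)]=2t^{2\nu}x_\nu y_\nu>0$, so that $x_\nu>y_\nu$. For $\nu=0$ this gives
\begin{equation}
\delta y_0\ge2y_0-2y_0^2\qquad\text{whenever } y_0\le\tfrac12 .
\label{y0}
\end{equation}

For $\nu=1$ we claim that, for all $t>0$,
\begin{equation}
y_1<\tfrac32,\qquad \delta y_1<2y_1-\tfrac23y_1^2 .
\label{y1}
\end{equation}
The first bound holds because $\delta y_1$ would be negative at a first point with $y_1=3/2$. For the second, write $Z=\delta y_1$ and $W=Z-2y_1+\frac23y_1^2$. From $y_1=t^2/4-t^4/32+\cdots$ we find $W=-t^4/48+\cdots$, which is negative for small $t$. Equation~(\ref{flow}) gives $\delta Z=4y_1-2y_1^2-2x_1Z$. At a zero of $W$ we have $Z=2y_1-\frac23y_1^2>0$, and so, using $x_1>y_1$,
\[
\delta W=4y_1-2y_1^2-Z\left(2+2x_1-\tfrac43y_1\right)
<-2y_1^2+\tfrac49y_1^3<0 .
\]
Thus $W$ cannot reach zero from below, which proves equ.~(\ref{y1}).

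Now $t^2\Delta''(t)=d\,y_0(t)-y_1(ct)$. At a zero of this function the two terms have a common value $y<3/2$, so $y_0=y/d<1/2$. By equs.~(\ref{y0}) and (\ref{y1}),
\[
\delta(t^2\Delta'')>\left(2y-\frac{2y^2}{d}\right)-\left(2y-\frac{2y^2}3\right)\ge0
\]
there. Therefore $\Delta''$ has at most one positive zero, at which it passes from negative to positive. Since $\Delta(0)=0$, Rolle's theorem allows $\Delta$ at most two positive zeros.

On the other hand, by equ.~(\ref{match}), $e^{-zt}(I_0^d-F)$ is orthogonal to $1$ and $t$, so it changes sign at least twice. Hence $\Delta$ changes sign at exactly two points $t_1<t_2$. By Rolle's theorem again, $\Delta'$ vanishes at a point of $(t_1,t_2)$ beyond which $\Delta''>0$. So $\Delta>0$ for $t>t_2$, and $\Delta$ has the sign of $(t-t_1)(t-t_2)$ throughout. We conclude that
\[
2(J_3-\hat J_3)=\int_0^\infty(t-t_1)(t-t_2)\,e^{-zt}\,[I_0(t)^d-F(t)]\,dt>0 ,
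\]
which is the lower bound in equ.~(\ref{ineq}).

\subsection*{The upper bound}

Let $p_n=\langle(\lambda/d)^{2n}\rangle$ be the probability that a simple random walk on $\mathbb Z^d$ is back at its starting point after $2n$ steps. Put $w=d/z\in(0,1)$, $\vartheta=w\,d/dw$, and
\[
P=zJ_1=\sum_{n\ge0}p_nw^{2n},\qquad
Q=z^2J_2=\sum_{n\ge0}(2n+1)p_nw^{2n}.
\]
Then $b=wP/(2d)$ increases with $w$, and
\[
\frac{CM}{b^2}=\frac{4d^2(1-w)\,C}{w^2P}.
\]
The logarithmic derivative of the left side with respect to $\log b$ is $Y-N/M$. As $\vartheta P>0$, it suffices to prove
\begin{equation}
\vartheta\log C\le2+\frac{w}{1-w}.
\label{goal}
\end{equation}

We first replace $C$ by the simpler series
\[
S=Q-2P+1=\sum_{n\ge1}k_nw^{2n},\qquad k_n=(2n-1)p_n .
\]
Write $K=Q-P^2=S-(P-1)^2$, so that $C=K/Q=1-P^2/(S+2P-1)$. At fixed $S$ the last expression decreases with $P$, because $Q>P$. Hence $\vartheta\log C\le P^2\,\vartheta S/(QK)$.

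Concatenating closed walks gives $p_n\ge p_jp_{n-j}$. Comparing coefficients, we find $Q+P\ge2P^2$, which is $K\ge P(P-1)$. It follows that $QK-P^2S=K^2-P^2(P-1)^2\ge0$, and therefore
\begin{equation}
\vartheta\log C\le\vartheta\log S .
\label{CS}
\end{equation}

Next we bound the coefficients of $S$. Integration by parts in each $\omega_k$, together with $\sum_k\cos^2\omega_k\ge\lambda^2/d$, gives
\[
\langle\lambda^{2n+2}\rangle=(2n+1)\Big\langle\lambda^{2n}\sum_k\sin^2\omega_k\Big\rangle
\le(2n+1)\left\langle\lambda^{2n}\left(d-\lambda^2/d\right)\right\rangle .
\]
Thus $p_{n+1}/p_n\le(2n+1)/(2n+1+d)$, and $k_{n+1}\le k_n$ whenever $d(2n-1)\ge2(2n+1)$. This covers all $n\ge2$ and $d\ge3$ except $n=2$, $d=3$. In that case $p_2=90/6^4$ and $p_3=1860/6^6$, so $k_3/k_2=155/162<1$. Moreover $p_1=1/(2d)$ and $p_2=3(2d-1)/(8d^3)$, so $k_2/k_1=9(2d-1)/(4d^2)$. For all integers $d\ge3$ we therefore have
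\begin{equation}
\tfrac54k_1\ge k_2\ge k_3\ge\cdots .
\end{equation}

The tails $T_j=\sum_{n\ge j+2}k_nw^{2n}$ consequently obey $T_j\le w^{2j}T_0$ and $T_0\le\frac54k_1w^4/(1-w^2)$. Since $S=k_1w^2+T_0$, the second bound gives $T_0/S\le5w^2/(4+w^2)$. Hence
\[
\vartheta\log S-2=\frac2S\sum_{j\ge0}T_j
\le\frac{10w^2}{(4+w^2)(1-w^2)}\le\frac{w}{1-w},
\]
where the last step is equivalent to $(1-w)(4-2w-w^2)\ge0$. Together with equ.~(\ref{CS}) this proves equ.~(\ref{goal}), and completes the proof of equ.~(\ref{ineq}).

\subsection*{The line of zero curvature}

The sign can now be read off from equ.~(\ref{main}). {\it For every integer $d\ge3$, the function $s_*(b)=\cA/\cB$ is positive and analytic on $(0,\beta_c)$. The curvature is positive for $s<s_*(b)$ and negative for $s>s_*(b)$. It vanishes exactly on the two arcs}
\begin{equation}
\beta=b\,(1+s_*),\qquad h=\pm M\sqrt{s_*(1+s_*)},\qquad 0<b<\beta_c .
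\label{arc}
\end{equation}
In particular $\R>0$ for $h=0$ and all $\beta<\beta_c$. By equ.~(\ref{hot}) the arcs start on the axis $\beta=0$, at $m^2=d/(d+2)$. On any isotherm, $b\to0$ and $s\to\infty$ as $|h|\to\infty$, so $\R<0$ in strong fields. Every isotherm above the critical temperature therefore carries both signs.

\section{The Scaling of the Curvature}

We now allow any real $d>2$. Let
\[
\tau=\frac{\epsilon}{\beta_c},\qquad \eta=1-\frac b{\beta_c}=\tau+(1-\eta)s .
\]
Both the critical point and the coexistence line correspond to $r\to0$, or equivalently $\eta\to0$. Using equ.~(\ref{ident}), the coefficients in equ.~(\ref{main}) may be written
\begin{equation}
\begin{gathered}
\cD=\frac{rJ_2}{2J_1},\qquad
\cB=\frac{(1-M)\Theta}{C^2}-\frac{1-2\cD}{C},\\
\cA=\frac{1-2\cD}{4C}\left(1+2\cD-\frac{2M\Theta}{C}\right).
\end{gathered}
\label{ABD2}
\end{equation}

Since $[e^{-t}I_0(t)]^d\simeq(2\pi t)^{-d/2}$ at large $t$, the integral $J_k$ has a finite limit as $r\to0$ if $d>2k$. Otherwise
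\begin{equation}
J_k\simeq\frac{1}{(k-1)!\,(2\pi)^{d/2}}\times
\begin{cases}
\Gamma(k-d/2)\,r^{d/2-k},& d<2k,\\
\log(1/r),& d=2k .
\end{cases}
\label{abel}
\end{equation}
Let $\gamma=2/(d-2)$ for $d<4$ and $\gamma=1$ for $d\ge4$; this is the susceptibility exponent. Then $2\beta_c\eta=\int_0^rJ_2\,dr'\simeq\gamma rJ_2$. The limit $C_c$ of $C$ equals $1$ for $d\le4$ and lies in $(0,1)$ for $d>4$.

We also have $M\Theta=a\,rJ_3/J_2-M\to0$. Indeed, for $d\le4$ the ratio $rJ_3/J_2$ is bounded and $a\to0$, while for $d>4$ we have $rJ_3\to0$. Equation~(\ref{ABD2}) now gives
\begin{equation}
\cA\to\frac1{4C_c},\qquad \cD\simeq\frac{\eta}{2\gamma}.
\label{AD}
\end{equation}
For $d\le6$, $\Theta$ diverges and $\cB\simeq J_1J_3/(C_cJ_2)^2$. Hence
\begin{equation}
\cB\simeq
\begin{cases}
(\gamma-1)/(2\eta),&2<d<4,\\
1/[2\eta\log(1/\eta)],&d=4,\\
c_d\,\eta^{(d-6)/2},&4<d<6,\\
c_6\log(1/\eta),&d=6,\\
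\cB_c,&d>6,
\end{cases}
\label{B}
\end{equation}
with positive constants $c_d$. The finite limit $\cB_c$ is positive because $Y>0$ implies $\cB>1/a>1$. The errors in equs.~(\ref{AD}) and (\ref{B}) depend on $\eta$ alone, so they are uniform in $s$ when inserted in equ.~(\ref{main}).

\subsection*{The critical point}

For $2<d<4$ we obtain
\begin{equation}
\R=\gamma^2\,\frac{\eta-2(\gamma-1)s+o(\eta+s)}{\eta\,(\eta+2\gamma s)^2}
\qquad(\eta\to0),
\label{cross}
\end{equation}
uniformly in $s\ge0$. In three dimensions $\gamma=2$ and $r\simeq8\pi^2\beta_c^2\eta^2$. Approaching the critical point with the ratio $\tau:m^2$ fixed and $\tau+m^2>0$, we find
\begin{equation}
\R\simeq\frac{4(\tau-m^2)}{(\tau+m^2)(\tau+5m^2)^2},\qquad
h\simeq16\pi^2\beta_c^3\,m\,(\tau+m^2)^2 ,
\label{three}
\end{equation}
the first relation holding for $m^2\ne\tau$. Setting $m=0$ recovers the result of \cite{JJK}.

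In any dimension $d>2$, equs.~(\ref{AD}) and (\ref{B}) give
\begin{align}
\tau^2\R&\to\frac{\gamma^2}{C_c}&&(h=0,\ \tau\to0^+),\label{zero}\\
m^4\R&\to\frac{\gamma^2(3-2\gamma)}{C_c(1+2\gamma)^2}&&(\tau=0,\ h\to0).\label{iso}
\end{align}
At $d=4$, equ.~(\ref{zero}) reads $\R\simeq\beta_c^2\epsilon^{-2}$. The logarithms left open in \cite{JJK} thus drop out of the leading term. On the critical isotherm $\R$ diverges to $-\infty$ for $d<10/3$ and to $+\infty$ for $d>10/3$. The limit in equ.~(\ref{iso}) is $-4/25$ in three dimensions and $1/9$ in four.

The same estimates locate the far end of the arcs (\ref{arc}), where $s_*\simeq1/(4C_c\cB)$ and $\tau=\eta-(1-\eta)s_*$.
\begin{itemize}
\item For $d=3$ they reach the critical point from the high-temperature side, with $m^2\simeq\tau$ and $|h|\simeq64\pi^2\beta_c^3\tau^{5/2}$.
\item For $d=4,5,6$ we have $s_*\to0$ but $s_*/\eta\to\infty$, so they reach it from the low-temperature side.
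\item For $d\ge7$ they end on the coexistence line, at $\beta=\beta_c[1+1/(4C_c\cB_c)]$.
\end{itemize}
In each case $s_*$ is bounded. At sufficiently low temperatures $\R$ is therefore negative for all $h\ne0$.

\subsection*{The coexistence line}

Fix $\beta>\beta_c$ and let $h\to0$. Then $s\to s_0=\beta/\beta_c-1$ and $r\simeq|h|/(2\beta m_0)$, where $m_0^2=1-\beta_c/\beta$. For $d\le6$, equ.~(\ref{main}) gives $\R\simeq-\cB/s_0$. Up to a positive factor depending on $\beta$ and $d$,
\begin{equation}
-\R\sim
\begin{cases}
|h|^{-(d-2)/2},&2<d<4,\\
|h|^{-1}\,(\log|h|)^{-2},&d=4,\\
|h|^{-(6-d)/2},&4<d<6,\\
\log(1/|h|),&d=6 .
\end{cases}
\label{coex}
\end{equation}
In three dimensions, explicitly,
\begin{equation}
\R\simeq-\frac{2\pi\beta_c^2}{\beta-\beta_c}\sqrt{\frac{\beta m_0}{|h|}} .
\end{equation}
For $d>6$, $\R$ has the finite limit $[1/(4C_c)-\cB_cs_0]/s_0^2$.

The susceptibility in field is $q/(M+2as)$, which diverges on this line only for $d\le4$. For $4<d\le6$ the metric stays finite and non-degenerate there, and yet its curvature diverges.

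Lastly we compare with the correlation length $\xi=(2r)^{-1/2}$. Since $s/(\cD+s)^2\le1/(4\cD)$, equs.~(\ref{AD}) and (\ref{B}) show that $\R=O(\eta^{-2})$ uniformly in $s$. Now $\eta^{-2}$ grows as $\xi^{2(d-2)}$ for $d<4$, as $\xi^4/\log^2\xi$ for $d=4$, and as $\xi^4$ for $d>4$. Hence $\R/\xi^d\to0$ along every path on which $\xi\to\infty$, for every $d>2$.

\section{Conclusions}

The curvature of the spherical model is given at all temperatures and fields by equ.~(\ref{main}), whose coefficients are zero-field quantities. For every integer $d\ge3$ the inequalities (\ref{ineq}) show that it is positive in zero field and changes sign exactly across the arcs (\ref{arc}). We have not determined how many times these arcs meet a given isotherm.

The law $\R\sim\epsilon^{-2}$ of \cite{JJK} describes one direction of approach to the critical point. In three dimensions the divergence has the opposite sign on the critical isotherm, and it continues along the whole coexistence line. As $d$ varies, the behaviour changes at $d=10/3$ and $d=6$ as well as at $d=4$. Neither of the expectations recalled in Section 1 holds for this model: a purely ferromagnetic coupling produces both signs of $\R$, and the curvature falls short of the correlation volume however the transition is approached.

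\begin{thebibliography}{99}
\bibitem{Fish} R.A. Fisher, Phil. Trans. R. Soc. Lond. A {\bf 222} (1922) 309; C.R. Rao, Bull. Calcutta Math. Soc. {\bf 37} (1945) 81.
\bibitem{Rupe} G. Ruppeiner, Phys. Rev. A {\bf 20} (1979) 1608; Rev. Mod. Phys. {\bf 67} (1995) 605.
\bibitem{Jany} H. Janyszek and R. Mruga{\l}a, Phys. Rev. A {\bf 39} (1989) 6515.
\bibitem{Sign} G. Ruppeiner, {\it Thermodynamic curvature measures interactions}, arXiv:1007.2160; {\it Thermodynamic curvature and black holes}, arXiv:1309.0901.
\bibitem{JJK} W. Janke, D.A. Johnston and R. Kenna, Phys. Rev. E {\bf 67} (2003) 046106, cond-mat/0210571.
\bibitem{JJM} W. Janke, D.A. Johnston and R.P.K.C. Malmini, Phys. Rev. E {\bf 66} (2002) 056119.
\bibitem{Rev} D.A. Johnston, W. Janke and R. Kenna, Acta Phys. Pol. B {\bf 34} (2003) 4923; W. Janke, D.A. Johnston and R. Kenna, Physica A {\bf 336} (2004) 181.
\bibitem{Rupe18} G. Ruppeiner, {\it Thermodynamic calculation of spin scaling functions}, arXiv:1808.07933.
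\bibitem{Dolan} B.P. Dolan, {\it Renormalisation group flow and geodesics in the $O(N)$ model for large $N$}, hep-th/9702156.
\bibitem{BR} D.C. Brody and A. Ritz, {\it Geometric phase transitions}, cond-mat/9903168.
\bibitem{BH} D.C. Brody and D.W. Hook, J. Phys. A {\bf 42} (2009) 023001.
\bibitem{BK} T.H. Berlin and M. Kac, Phys. Rev. {\bf 86} (1952) 821.
\bibitem{Joyce} G.S. Joyce, in {\it Phase Transitions and Critical Phenomena}, Vol.~2, eds. C. Domb and M.S. Green (Academic Press, 1972).
\bibitem{VDN} D.V. Voiculescu, K.J. Dykema and A. Nica, {\it Free Random Variables} (American Mathematical Society, 1992).
\bibitem{KS} S. Karlin and W.J. Studden, {\it Tchebycheff Systems} (Interscience, 1966).
\end{thebibliography}

\end{document}
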